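\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\L}{\Lambda}
\renewcommand{\l}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\title[Density theorems for Sturm--Liouville operators]
{Beurling's density theorems in spectral subspaces of Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sampling and interpolation in the spectral subspaces $PW_E(H)$ of a Sturm--Liouville operator on the line with bounded measurable coefficients. We prove that a separated set is sampling if it is uniformly denser than the zeros of a solution of $Hu=Eu$, and interpolating if it is uniformly sparser. The non-strict conditions are necessary. This gives the missing sufficiency half of the density theorem for functions of variable bandwidth. For $E$ in a spectral gap, we characterize the shift-invariant sampling sets.
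\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and main results}
We begin with the spaces and the problems, recall what is known, and introduce a density adapted to the operator. The three main theorems are stated in terms of this density.

\subsubsection{Spectral subspaces}
Let $p,q$ be real measurable functions on $\R$ such that $p$, $1/p$ and $q$ are bounded and $p>0$. We consider the self-adjoint operator
\[
Hf=-(pf')'+qf
\]
in $L^2(\R)$, associated with the form $Q[f]=\int p|f'|^2+q|f|^2$ on the Sobolev space $W^{1,2}(\R)$.

\begin{definition}
For $E\in\R$, \emph{the Paley--Wiener space} $PW_E=PW_E(H)$ is the range of the spectral projection $\mathbf 1_{(-\infty,E]}(H)$.
\end{definition}

For $p=1$, $q=0$ this is the space of functions bandlimited to $[-\sqrt E,\sqrt E]$. In general it is not invariant under shifts, and its elements need not even be differentiable.

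\subsubsection{Sampling, interpolation and shift-invariant sampling}
A set $\L\subset\R$ is \emph{separated} if the distances between its points are at least some $d>0$. In this case $f\mapsto f|_\L$ is bounded from $PW_E$ to $\ell^2(\L)$, see \eqref{eq:restr}.

\begin{definition}
A separated set $\L$ is \emph{sampling} for $PW_E$, with constant $A$, if
\[
\|f\|\le A\|f|_\L\|,\qquad f\in PW_E .
\]
It is \emph{shift-invariant sampling} if all the sets $\L+t$, $t\in\R$, are sampling with the same constant. It is \emph{interpolating} if $f\mapsto f|_\L$ maps $PW_E$ onto $\ell^2(\L)$.
\end{definition}

\subsubsection{Overview}
Let $D^\pm(\L)$ be the upper and lower Beurling densities. In the classical case, $D^-(\L)>\sqrt E/\pi$ implies sampling, $D^+(\L)<\sqrt E/\pi$ implies interpolation, and the non-strict inequalities are necessary. This is the theory of Beurling \cite{Beu}, Kahane \cite{Kah} and Landau \cite{Lan}.

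For general operators, sufficiently dense sets are sampling by the work of Pesenson \cite{Pes}. Gr\"ochenig and Klotz \cite{GK1} proposed $PW_E(H)$ with $q=0$ as a model of variable bandwidth. They proved a sampling theorem under a bound on \emph{every} gap of $\L$, and necessary density conditions for smooth, eventually constant $p$. The necessary conditions were extended to smooth slowly oscillating coefficients, in all dimensions, in \cite{GK2}, and to step functions by Celiz, Gr\"ochenig and Klotz \cite{CGK}. Sampling near the critical density is singled out as an open problem in the introduction of \cite{GK2}. We know of no earlier theorem in which the supercritical density alone implies sampling for such spaces. Here we solve the problem in dimension one, with no regularity or asymptotic assumptions on the coefficients.

Our starting point is the paper of Belov and Mironov \cite{BM}. They showed that Beurling's method of weak limits works in small Fock spaces, although these are not shift-invariant, and that a strict density inequality characterizes the sets all of whose shifts are sampling. We carry their scheme over to spaces with no complex structure.

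\subsubsection{Relative density}
For a compact interval $I$, let $N_E(I)$ be the number of eigenvalues in $(-\infty,E]$ of $H$ on $I$ with Dirichlet conditions. Up to a bounded error, it is the number of zeros in $I$ of any non-trivial real solution of $Hu=Eu$.

\begin{definition}
\emph{The lower and upper relative densities} of $\L$ are
\begin{align*}
D_E^-(\L)&=\liminf_{R\to\infty}\ \inf_{|I|=R}\frac{\#(\L\cap I)-N_E(I)}{R},\\
D_E^+(\L)&=\limsup_{R\to\infty}\ \sup_{|I|=R}\frac{\#(\L\cap I)-N_E(I)}{R}.
\end{align*}
We also put $n^+(E)=\limsup_{R\to\infty}\sup_{|I|=R}N_E(I)/R$.
\end{definition}

\subsubsection{Main results}

\begin{thrm}\label{th:samp}
Let $\L$ be separated. If $D_E^-(\L)>0$, then $\L$ is sampling for $PW_E$. If $\L$ is sampling for $PW_E$, then $D^-_E(\L)\ge0$.
\end{thrm}

\begin{thrm}\label{th:int}
Let $\L$ be separated. If $D_E^+(\L)<0$, then $\L$ is interpolating for $PW_E$. If $\L$ is interpolating for $PW_E$, then $D^+_E(\L)\le0$.
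\end{thrm}

In a spectral gap there is an exact counterpart of the main result of \cite{BM}.

\begin{thrm}\label{th:shift}
Suppose that $E\notin\sigma(H)$ and $E>\inf\sigma(H)$. A separated set $\L$ is shift-invariant sampling for $PW_E$ if and only if $D^-(\L)>n^+(E)$.
\end{thrm}

\begin{rmk}
Suppose that $N_E(I)/|I|\to n(E)$ as $|I|\to\infty$, uniformly in the position of $I$. This holds for periodic coefficients, and for Schr\"odinger operators with a Bohr almost periodic potential \cite{JM}. Then $D_E^\pm(\L)=D^\pm(\L)-n(E)$. Thus the classical theorems remain true, with the integrated density of states $n(E)$ as the Nyquist rate.
\end{rmk}

\begin{rmk}
The gap assumption in Theorem \ref{th:shift} cannot be dropped: $\Z$ has the critical density and is shift-invariant sampling for $PW_{\pi^2}(-d^2/dx^2)$.
\end{rmk}

\subsubsection*{The idea of the proof}
The proof in \cite{BM} has four parts. Weak limits reduce sampling to uniqueness. Jensen's formula bounds the density of zeros. Finitely many points can be removed from a shift-invariant sampling set, an idea that goes back to Seip \cite{Seip}. Finally, stability under a small change of scale makes the density inequality strict.

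We keep this plan and take weak limits of the operator together with the set; limit operators were used for the necessary conditions in \cite{GK2}. The difficulty is that there is no Jensen formula, and a function cannot be divided by its zeros. The substitute is Lemma \ref{lem:move}. It says that, under a bound on $H^kf$, the largest possible value of $|f(a)|$ can only decrease when the prescribed zeros of $f$ move towards $a$. This lets us compare $\L$ with one convenient set. For sampling we use the zeros of a solution of $Hu=E'u$. For interpolation we use a union of Fekete sets. In both cases the comparison fails at finitely many points, and unique continuation allows us to remove and replace them.

Lemma \ref{lem:move} rests on the total positivity of the Green function, which is the classical mechanism behind Sturm's theorem on sums of eigenfunctions \cite{GaKr}. Related uses of total positivity are the choice of zeros of eigenfunctions as optimal nodes \cite{MM}, and the sampling theorems for shift-invariant spaces in \cite{GRS,DGLST}. The use of Fekete points to get sets of nearly critical density comes from \cite{LO,GHOR}. Strictness is obtained by dilating the set, as in \cite{GOR}.

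\subsection{Motivation through variable bandwidth}
Let $q=0$ and $E>0$. Following \cite{GK1}, put $\mu_p(I)=\int_Ip^{-1/2}$, and let $D_p^\pm$ be the Beurling densities in which length is replaced by $\mu_p$. The necessary conditions of \cite{GK1,GK2,CGK} are $D_p^-(\L)\ge\sqrt E/\pi$ for sampling and $D_p^+(\L)\le\sqrt E/\pi$ for interpolation. The next statement covers each class of coefficients for which these were proved on the line.

\begin{crl}
Suppose that the variation of $p$ satisfies $\sup_{|I|=R}\Var_Ip=o(R)$ as $R\to\infty$, and let $\L$ be separated. If $D_p^-(\L)>\sqrt E/\pi$, then $\L$ is sampling for $PW_E$. If $D_p^+(\L)<\sqrt E/\pi$, then $\L$ is interpolating for $PW_E$.
\end{crl}

\begin{proof}
If $|J|\le L$, comparison with the constant coefficients $\inf_Jp$ and $\sup_Jp$ gives $|N_E(J)-\sqrt E\mu_p(J)/\pi|\le1+CL\Var_Jp$. Cutting $I$ into such intervals and using Lemma \ref{lem:count} below, we get
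\[
|N_E(I)-\sqrt E\,\mu_p(I)/\pi|\le C(1+|I|/L+L\Var_Ip).
\]
As $L$ is arbitrary, the left side is $o(|I|)$ uniformly. Since $\mu_p(I)\asymp|I|$, Theorems \ref{th:samp} and \ref{th:int} apply.
\end{proof}

\subsection*{Notation}
Adding one constant to $q$ and $E$ changes neither $PW_E$ nor $N_E$. So from now on
\begin{equation}\label{eq:class}
1/M\le p\le M,\qquad 1\le q\le M,\qquad E\ge2,
\end{equation}
and all auxiliary energies exceed $1$. Constants may depend on $M$, on the energies and cutoffs involved, and on separation constants. Unless indicated, they do not depend on the exponent $k$.

We write $\jb x=(1+x^2)^{1/2}$. The symbol $\|\cdot\|$ is the norm of $L^2$ or $\ell^2$, and $\|f\|_\pm=\|\jb x^{\pm1}f\|$, both for functions on $\R$ and for functions on a discrete set. The corresponding spaces are $L^2_\pm$ and $\ell^2_\pm$.

\subsection*{Organization of the paper}
Section \ref{s:prelim} develops the weighted spaces, the weak limits and the comparison of zero sets. Theorem \ref{th:samp} is proved in Section \ref{s:samp}. Section \ref{s:prelimint} prepares the proof of Theorem \ref{th:int}, which is given in Section \ref{s:int}. Section \ref{s:shift} contains the proof of Theorem \ref{th:shift}.

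\section{Preliminary results}\label{s:prelim}

\subsection{Some properties of the operator}
For the standard facts on Sturm--Liouville equations we refer to \cite{Tes}.

\subsubsection{The Green function}
By \eqref{eq:class}, $H\ge1$. The operator $G=H^{-1}$ has the kernel
\[
G(x,y)=u_-(\min(x,y))\,u_+(\max(x,y)).
\]
Here $u_\pm$ are positive solutions of $Hu=0$ decaying at $\pm\infty$, and $u_-/u_+$ is increasing. We denote the kernel of $G^k$ by $G^k(x,y)$. There is $\kappa=\kappa(M)>0$ such that
\begin{equation}\label{eq:decay}
0<G^k(x,y)\le C_ke^{-\kappa|x-y|}.
\end{equation}
Indeed, let $g=e^{\tau\min(|\cdot-y|,n)}G(\cdot,y)$ with $M\tau^2=1/2$. Then $Q[g]\le g(y)+\frac12\|g\|^2$, so $Q[g]\le2g(y)\le CQ[g]^{1/2}$. Hence $g$ is bounded uniformly in $n$ and $y$, and \eqref{eq:decay} follows with $\kappa=\tau/2$.

Thus $G$ acts boundedly on $L^2_\pm$. If $f=G^k\f$, then $H^kf=\f$ in the sense of differential expressions. On each unit interval $J$ the equation gives
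\[
\sup_J(|f|+|pf'|)\le C(\|f\|_{L^2(J)}+\|Hf\|_{L^2(J)}).
\]
So, if $\L$ has at most $n\ge1$ points in each unit interval and $f\in GL^2$, then
\begin{equation}\label{eq:restr}
\|f\|+\|f'\|+n^{-1/2}\|f|_\L\|\le C\|Hf\|.
\end{equation}
The same holds for $f\in GL^2_\pm$ with the norms $\|\cdot\|_\pm$.

A kernel $K$ is \emph{totally positive} if $\det[K(x_i,y_j)]\ge0$ whenever $x_1<\dots<x_n$ and $y_1<\dots<y_n$. We need two classical facts \cite{GaKr,Kar}. The kernel $u(\min(x,y))v(\max(x,y))$ is totally positive if $u,v>0$ and $u/v$ increases. If $K_1,K_2$ are totally positive and $w>0$, then so is $\int K_1(x,z)K_2(z,y)w(z)\,dz$, provided the integral converges. In particular, all the kernels $G^k$ are totally positive.

\subsubsection{Counting zeros}
\begin{lem}\label{lem:count}
\begin{enumerate}
\item The zeros of a non-trivial real solution of $Hu=Eu$ form a separated set. Their number in $I$ differs from $N_E(I)$ by at most an absolute constant.
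\item $N_E(I)\le C(1+|I|)$, and $|N_E(I\cup J)-N_E(I)-N_E(J)|\le C$ for adjacent intervals $I,J$.
\item For each $\delta>0$ there is $\gamma=\gamma(\delta,E,M)>0$ such that $N_{E+\gamma}(I)-N_{E-\gamma}(I)\le\delta|I|+C$ for all $I$. In particular, $D^\pm_E(\L)$ and $n^+(E)$ are continuous in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u=r\sin\theta$, $pu'=r\cos\theta$. Then $\theta'=p^{-1}\cos^2\theta+(E-q)\sin^2\theta$. By Sturm's oscillation theorem, both $N_E(I)$ and the number of zeros in $I$ equal the increment of $\theta/\pi$ on $I$, up to an absolute constant. As $\theta'$ is bounded, (1) and (2) follow.

Fix $L$. By Gronwall's inequality, for small $\gamma$ the angles for $E\pm\gamma$ with a common initial value differ by at most $1$ on an interval $J$ with $|J|\le L$. So $N_{E+\gamma}(J)-N_{E-\gamma}(J)\le C$, with $C$ absolute. By (2), the difference on any $I$ is at most $C(|I|/L+1)$.
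\end{proof}

\subsubsection{Weighted spaces}
For a function $m$ on $[1,\infty)$, let $\|m\|_*$ be the norm of $t\mapsto m(1/t)$ in $C^2[0,1]$.

\begin{lem}\label{lem:calc}
Let $\eta(x)=\jb{\e x}$, $0<\e\le1$. Then
\[
\|\eta^{\pm1}m(H)\eta^{\mp1}\|_{L^2\to L^2}\le\sup|m|+C\e\|m\|_*.
\]
\end{lem}

\begin{proof}
Put $\eta_n=\min(\eta,n)$. Since $|\eta_n'|\le\e$, \eqref{eq:decay} and Schur's test give $\|[G,\eta_n]\|\le C\e$. By Duhamel's formula, $\|[e^{ijG},\eta_n]\|\le C\e|j|$. Extend $m(1/t)$ to a $2\pi$-periodic $C^2$ function of comparable norm. Its Fourier coefficients satisfy $\sum|j||a_j|\le C\|m\|_*$, and $m(H)=\sum a_je^{ijG}$. Hence $\|[m(H),\eta_n]\|\le C\e\|m\|_*$. As $\eta_n\ge1$, the desired bound holds for $\eta_nm(H)\eta_n^{-1}$. Let $n\to\infty$, and take adjoints for the other sign.
\end{proof}

So the functional calculus extends to $L^2_\pm$ when $\|m\|_*<\infty$. An \emph{$(\alpha,\beta)$-cutoff} is a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\alpha]$ and to $0$ on $[\beta,\infty)$. For such $\chi$ and $k\ge1$, Lemma \ref{lem:calc} gives
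\begin{align}
\|H^k\chi(H)f\|_\pm&\le Ck^2\beta^k\|f\|_\pm,\label{eq:low}\\
\|H(1-\chi(H))G^k\f\|_\pm&\le Ck^2\alpha^{-k}\|\f\|_\pm.\label{eq:high}
\end{align}

\begin{definition}
The space $\B_E=\B_E(H)$ consists of all $f\in L^2_-$ such that $\chi(H)f=f$ for every $(\alpha,\beta)$-cutoff with $\alpha>E$.
\end{definition}

This is a closed subspace of $L^2_-$ containing $PW_E$. It plays the role of the Bernstein space. An $(\alpha,\beta)$-cutoff maps $L^2_-$ into $\B_\beta$, and $L^2_+$ into $PW_\beta\cap L^2_+$. By \eqref{eq:low}, for every $\beta>E$,
\begin{equation}\label{eq:bern}
\|H^kf\|_-\le C_\beta\beta^k\|f\|_-\quad(f\in\B_E),\qquad
\|H^kf\|_+\le C_\beta\beta^k\|f\|_+\quad(f\in PW_E\cap L^2_+).
\end{equation}
Conversely, if $f=G^k\f_k$ with $\|\f_k\|_-\le C\beta^k$ for all $k$, then $f\in\B_\beta$ by \eqref{eq:high}.

\begin{lem}\label{lem:uc}
If $f\in\B_E$ vanishes on an open interval, then $f=0$.
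\end{lem}

\begin{proof}
Let $a$ be a point of that interval and put $J=[a-R,a+R]$. Each $f_j=H^jf$ vanishes near $a$. By variation of constants, $|f_j(x)|\le C_R\big|\int_a^x|x-y||f_{j+1}(y)|\,dy\big|$ on $J$. Iteration gives
\[
\sup_J|f|\le\frac{(C_RR^2)^j}{(2j)!}\sup_J|f_j|.
\]
By \eqref{eq:restr} and \eqref{eq:bern}, $\sup_J|f_j|$ grows at most exponentially in $j$. Hence $f=0$ on $J$.
\end{proof}

\subsubsection{Compactly supported functions}
\begin{lem}\label{lem:W}
For every interval $I$, energy $E_0$ and $k\ge1$ there is a real space $W_k(I)$ of functions in the domain of $H^k$, supported in $I$, such that
\[
N_{E_0}(I)-2k\le\dim W_k(I)\le N_{E_0}(I),\qquad \|H^kh\|\le E_0^k\|h\|\quad(h\in W_k(I)).
\]
\end{lem}

\begin{proof}
Take the span of the Dirichlet eigenfunctions on $I$ with eigenvalues at most $E_0$. Impose the $2k$ conditions that $p(H^jh)'$ vanish at both endpoints for $0\le j<k$. The functions $H^jh$ vanish there as well, so extension by zero commutes with $H^k$.
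\end{proof}

\subsection{Beurling's weak limits}
\subsubsection{Weak limits of pairs}
We consider pairs $(H,\L)$, where $H$ satisfies \eqref{eq:class} and $\L$ is separated with a fixed constant $d$. \emph{The shift} of a pair by $t$ is $(H^t,\L-t)$, where $H^t$ has the coefficients $p(\cdot+t)$, $q(\cdot+t)$.

\begin{definition}
The pairs $(H_n,\L_n)$ \emph{converge weakly} to $(H,\L)$ if $1/p_n\to1/p$ and $q_n\to q$ weak-$*$ in $L^\infty$, and $\sum_{\l\in\L_n}\delta_\l\to\sum_{\l\in\L}\delta_\l$ vaguely.
\end{definition}

Every sequence of pairs has a weakly convergent subsequence.

\begin{lem}\label{lem:weak}
Let $(H_n,\L_n)\to(H,\L)$ weakly. Then $G^k_n(x,y)\to G^k(x,y)$ locally uniformly for each $k$. Moreover, for fixed $I$ and $E$ and all large $n$,
\[
|N_E(I;H_n)-N_E(I;H)|+|\#(\L_n\cap I)-\#(\L\cap I)|\le C,
\]
where $C$ is absolute.
\end{lem}

\begin{proof}
Write $H_nu=Eu$ as the system $u'=v/p_n$, $v'=(q_n-E)u$. Solutions with fixed initial data are locally equi-Lipschitz, and weak-$*$ convergence allows us to pass to the limit in the integrated system. So the solutions and their angles $\theta$ converge locally uniformly. This gives the bound for $N_E$; the bound for the sets is clear.

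If $y_n\to y$, the same argument and \eqref{eq:decay} show that each limit point of $G_n(\cdot,y_n)$ is a decaying solution of $Hu=\delta_y$. Hence it equals $G(\cdot,y)$. The powers converge by dominated convergence.
\end{proof}

\subsubsection{Uniqueness}
The next lemma reduces sampling to uniqueness. It corresponds to \cite[Lemma 2]{BM}.

\begin{lem}\label{lem:loc}
Let $f_n\in PW_E(H_n)$, $\|f_n\|=1$ and $\|f_n|_{\L_n}\|\le1/n$. Let $\beta>E$. Then there are $t_n\in\R$ such that a subsequence of $(H_n^{t_n},\L_n-t_n)$ converges weakly to a pair $(H,\L)$, and some non-zero $f\in\B_\beta(H)$ vanishes on $\L$.
\end{lem}

\begin{proof}
Put $m_n(t)=\int_t^{t+1}|f_n|^2$ and
\[
\Phi_n(t)=\sum_{j\ge0}\beta^{-2j}\int\frac{|H_n^jf_n(x)|^2}{\jb{x-t}^2}\,dx+n^2\sum_{\l\in\L_n}\frac{|f_n(\l)|^2}{\jb{\l-t}^2}.
\]
Since $\|H_n^jf_n\|\le E^j$, we have $\int\Phi_n\le C$, while $\int m_n=1$. So there is $t_n$ with $m_n(t_n)>0$ and $\Phi_n(t_n)\le2Cm_n(t_n)$. After shifting by $t_n$ and renormalizing, we may assume that
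\[
\int_0^1|f_n|^2=1,\qquad\|H_n^jf_n\|_-\le C\beta^j,\qquad\|f_n|_{\L_n}\|_-\le C/n.
\]
Pass to a subsequence along which the pairs converge and $H_n^jf_n\to\f_j$ weakly in $L^2_-$ for each $j$. If $x_n\to x$, then $G_n(x_n,\cdot)\to G(x,\cdot)$ in the norm of $L^2_+$, by Lemma \ref{lem:weak} and \eqref{eq:decay}. Hence $H_n^jf_n\to G\f_{j+1}$ locally uniformly, and $\f_j=G\f_{j+1}$. The function $f=\f_0$ is non-zero and vanishes on $\L$. It lies in $\B_\beta$, since $f=G^j\f_j$ and $\|\f_j\|_-\le C\beta^j$.
\end{proof}

\subsection{Density of zero sets}
\subsubsection{Moving the zeros}
For a locally finite set $\L$ and $a\notin\L$, put
\[
e_k^\pm(a,\L)=\sup\{|f(a)|:\ f=G^k\f,\ \|\f\|_\pm\le1,\ f|_\L=0\}.
\]
Let $a\notin\L\cup\Gamma$. We write $\L\prec_a\Gamma$ if, for every $r>0$, each of the intervals $(a,a+r]$ and $[a-r,a)$ contains at least as many points of $\L$ as of $\Gamma$.

\begin{lem}\label{lem:move}
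If $\L\prec_a\Gamma$, then $e_k^\pm(a,\L)\le e_k^\pm(a,\Gamma)$ for all $k\ge1$.
\end{lem}

\begin{proof}
Fix $k$ and the sign, and write $e=e_k^\pm$. Put $v_x=G^k(x,\cdot)\jb\cdot^{\mp1}\in L^2$. Then $e(a,\L)$ is the distance from $v_a$ to the span of $v_\l$, $\l\in\L$. The Gram kernel $K(x,y)=(v_x,v_y)$ is totally positive. The vectors $v_x$ are linearly independent: a relation between them gives $\sum c_iG(x_i,\cdot)=0$, and the jumps of the quasi-derivative show that $c_i=0$.

We first move one point. Let $S$ be finite and let $a<b<c$ lie outside $S$. Denote by $K_S(x,y)$ the inner product of the projections of $v_x$ and $v_y$ onto the orthogonal complement of $\{v_s:s\in S\}$. By the Schur complement formula,
\[
\det[K_S(x_i,y_j)]_{i,j=1}^n=\frac{\det K(x_1,\dots,x_n,S;\ y_1,\dots,y_n,S)}{\det K(S;S)},
\]
where the rows and columns of $K$ are taken in the order shown. Put $\sigma(x)=(-1)^{\#\{s\in S:\,s<x\}}$. For increasing $x_i$ and $y_j$ outside $S$, sorting the rows and columns multiplies the numerator by $\prod\sigma(x_i)\sigma(y_i)$. Hence $\sigma(x)\sigma(y)K_S(x,y)$ is totally positive on $\R\setminus S$. In particular, it equals $|K_S(x,y)|$. Its minor with rows $a,b$ and columns $b,c$ gives
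\[
|K_S(a,c)|\,K_S(b,b)\le|K_S(a,b)|\,|K_S(b,c)|\le|K_S(a,b)|\sqrt{K_S(b,b)K_S(c,c)}.
\]
Therefore
\[
e(a,S\cup\{b\})^2=K_S(a,a)-\frac{K_S(a,b)^2}{K_S(b,b)}\le K_S(a,a)-\frac{K_S(a,c)^2}{K_S(c,c)}=e(a,S\cup\{c\})^2.
\]
The case $c<b<a$ is symmetric.

Now let $\Gamma_0\subset\Gamma$ be finite, and let $\gamma_1<\dots<\gamma_n$ be its points to the right of $a$. The first $n$ points $\l_1<\dots<\l_n$ of $\L$ to the right of $a$ satisfy $\l_i\le\gamma_i$. Replace $\gamma_1$ by $\l_1$, then $\gamma_2$ by $\l_2$, and so on, and do the same on the left. No step increases $e$, and we end with a subset of $\L$. Thus $e(a,\L)\le e(a,\Gamma_0)$. The infimum of the right side over $\Gamma_0$ is $e(a,\Gamma)$.
\end{proof}

\subsubsection{Zeros of a solution}
\begin{lem}\label{lem:Z}
Let $Z$ be the zero set of a non-trivial real solution of $Hu=E'u$, and let $E<E'$. Then $\|f\|_-\le C\|f|_Z\|_-$ for $f\in\B_E$.
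\end{lem}

\begin{proof}
If $g\in W^{1,2}$ has compact support in $\R\setminus Z$, then
\[
Q[g]-E'\|g\|^2=\int pu^2|(g/u)'|^2\ge0.
\]
By density, $Q[g]\ge E'\|g\|^2$ for all $g\in W^{1,2}$ vanishing on $Z$. From a general $g\in W^{1,2}$ we subtract $\sum_{z\in Z}g(z)\psi(\cdot-z)$, where $\psi$ is a narrow smooth bump with $\psi(0)=1$. This gives
\begin{equation}\label{eq:poinc}
\sqrt{E'}\,\|g\|\le Q[g]^{1/2}+C\|g|_Z\|.
\end{equation}
Let $f\in\B_E$, $\eta=\jb{\e x}$ and $g=f/\eta$. Take an $(\alpha,\beta)$-cutoff $\chi$ with $E<\alpha<\beta<E'$. Since $Hf=H\chi(H)f$, Lemma \ref{lem:calc} gives $\|\eta^{-1}Hf\|\le(\beta+C\e)\|g\|$. Integration by parts yields
\[
Q[g]=\operatorname{Re}\,(\eta^{-1}Hf,g)+\int p\,(\eta'/\eta)^2|g|^2\le(\beta+C\e+M\e^2)\|g\|^2.
\]
Fix $\e$ so that the last factor is less than $E'$. Then \eqref{eq:poinc} gives $\|g\|\le C\|g|_Z\|$, and $\eta\asymp\jb x$.
\end{proof}

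\subsubsection{Removing finitely many points}
The following proposition replaces Jensen's formula.

\begin{prop}\label{pr:uniq}
Let $\L$ be separated and $D_E^-(\L)>0$. If $f\in\B_E$ vanishes on $\L$, then $f=0$.
\end{prop}

\begin{proof}
Choose $E<E_1<E_2<E'$ with $D^-_{E'}(\L)>0$, and let $Z$ be as in Lemma \ref{lem:Z}. Fix $a\notin\L$. We show that $f(a)=0$.

By Lemma \ref{lem:count}, $\#(\L\cap J)-\#(Z\cap J)\to+\infty$ as $r\to\infty$, both for $J=(a,a+r]$ and for $J=[a-r,a)$. Choose $L>0$ so that these differences are non-negative for $r\ge L$, and put $Z_0=Z\setminus[a-L,a+L]$.

By Lemma \ref{lem:Z}, the space $V=\{g\in\B_{E_2}:g|_{Z_0}=0\}$ has finite dimension $m$. Choose $L'>L$ so that the differences are at least $m$ for $r\ge L'$. By Lemma \ref{lem:uc}, we can pick, one at a time, at most $m$ points in $(a+L',a+L'+1)$ such that no non-zero element of $V$ vanishes at all of them. Let $\Gamma$ be the union of $Z_0$ and these points. Then $\L\prec_a\Gamma$.

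The restriction $\B_{E_2}\to\ell^2_-(\Gamma)$ is injective. By Lemma \ref{lem:Z}, it becomes bounded below after adding finitely many bounded functionals, so it has closed range. Hence
\begin{equation}\label{eq:Gamma}
\|g\|_-\le C\|g|_\Gamma\|_-,\qquad g\in\B_{E_2}.
\end{equation}

Now let $g=G^k\f$ vanish on $\Gamma$, with $\|\f\|_-\le1$. Take an $(E_1,E_2)$-cutoff $\chi$, and put $g_0=\chi(H)g\in\B_{E_2}$ and $g_1=g-g_0$. By \eqref{eq:high} and \eqref{eq:restr},
\[
|g_1(a)|+\|g_1|_\Gamma\|_-\le Ck^2E_1^{-k}.
\]
Since $g_0=-g_1$ on $\Gamma$, \eqref{eq:Gamma} gives $|g_0(a)|\le C\|g_0\|_-\le Ck^2E_1^{-k}$. Thus $e_k^-(a,\Gamma)\le Ck^2E_1^{-k}$, with $C$ independent of $k$.

Finally, take $\beta\in(E,E_1)$. By Lemma \ref{lem:move} and \eqref{eq:bern},
\[
|f(a)|\le e_k^-(a,\L)\|H^kf\|_-\le Ck^2(\beta/E_1)^k\|f\|_-\to0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:samp}}\label{s:samp}
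We prove both parts with uniform constants, as this is needed in Section \ref{s:shift}.

\subsection{Sufficiency}
\begin{prop}\label{pr:suff}
For $\delta,R>0$ there is $A=A(\delta,R,d,E,M)$ such that $\L$ is sampling for $PW_E(H)$ with constant $A$ whenever
\begin{equation}\label{eq:dense}
\#(\L\cap I)\ge N_E(I)+\delta|I|\quad\text{for all $I$ with }|I|\ge R.
\end{equation}
\end{prop}

\begin{proof}
Otherwise there are pairs $(H_n,\L_n)$ satisfying \eqref{eq:dense} and functions $f_n$ as in Lemma \ref{lem:loc}. Put $\beta=E+\gamma(\delta/2,E,M)$, with $\gamma$ from Lemma \ref{lem:count}. Lemma \ref{lem:loc} gives a limit pair $(H,\L)$ and a non-zero $f\in\B_\beta(H)$ vanishing on $\L$. Condition \eqref{eq:dense} is invariant under shifts of pairs. By Lemma \ref{lem:weak}, the limit pair has $D_E^-(\L)\ge\delta$, and so $D^-_\beta(\L)\ge\delta/2$. This contradicts Proposition \ref{pr:uniq}.
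\end{proof}

If $D_E^-(\L)>0$, then \eqref{eq:dense} holds for some $\delta$ and $R$. Hence $\L$ is sampling.

\subsection{Necessity}
Let $\L$ be sampling with constant $A$, and let $P$ be the orthogonal projection onto $PW_E$. For $g=G^k\f$ we have $\|H(1-P)g\|\le E^{1-k}\|\f\|$. Apply the sampling inequality to $Pg$ and \eqref{eq:restr} to $(1-P)g$. We get
\begin{equation}\label{eq:master}
\|G^k\f\|\le A\|(G^k\f)|_\L\|+C(A+1)E^{-k}\|\f\|,\qquad\f\in L^2,\ k\ge1.
\end{equation}
Given $E_0<E$, choose $k$ with $C(A+1)(E_0/E)^k<1$. By \eqref{eq:master}, no non-zero function in the space $W_k(I)$ of Lemma \ref{lem:W} vanishes on $\L\cap I$. Therefore
\begin{equation}\label{eq:landau}
\#(\L\cap I)\ge N_{E_0}(I)-2k\quad\text{for all }I,
\end{equation}
where $k$ depends only on $A,d,E,E_0,M$. So $D^-_{E_0}(\L)\ge0$, and we let $E_0\to E$. \qed

\section{Preliminary results for interpolation}\label{s:prelimint}
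We now need a lower bound for $e_k^+$. The comparison set will be an interpolating set of nearly critical density.

\subsection{Fekete points}
\begin{lem}\label{lem:fekete}
Let $E_0<E_2$ and $\delta>0$. There are a set $Y$, with a bounded number of points in unit intervals, and a bounded operator $S:\ell^2_+(Y)\to L^2_+$ with values in $PW_{E_2}$, such that $(Sc)|_Y=c$ and
\[
\#(Y\cap I)\ge N_{E_0}(I)-2\delta|I|-C\quad\text{for all }I.
\]
\end{lem}

\begin{proof}
Let $L$ be large, $k=\lfloor\delta L/2\rfloor$ and $I_n=[nL,(n+1)L]$. Take a basis $(h_i)$ of the space $W_k(I_n)$ for the energy $E_0$. Choose a set $Y_n=\{y_j\}\subset I_n$ of $\dim W_k(I_n)$ points maximizing $|\det[h_i(y_j)]|$. The maximum is positive, so these points are interior to $I_n$. By Cramer's rule, the Lagrange functions $\ell_y\in W_k(I_n)$, $y\in Y_n$, satisfy $|\ell_y|\le1$.

Put $Y=\bigcup Y_n$. We have $N_{E_0}(I_n)-\delta L\le\#Y_n\le CL$. For large $L$, the counting estimate follows from Lemma \ref{lem:count}(2).

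Define $S_0c=\sum_yc_y\ell_y$. Then $(S_0c)|_Y=c$, and on each $I_n$
\[
\|H^kS_0c\|_{L^2(I_n)}\le E_0^k\|S_0c\|_{L^2(I_n)}\le CLE_0^k\|c|_{Y_n}\|.
\]
The weight $\jb x$ varies by a factor of at most $1+L$ on $I_n$. Hence $\|H^kS_0c\|_+\le CL^2E_0^k\|c\|_+$, and $S_0c\in G^kL^2_+$. Let $\chi$ be an $(E_1,E_2)$-cutoff with $E_0<E_1<E_2$. By \eqref{eq:restr} and \eqref{eq:high},
\[
\|c-(\chi(H)S_0c)|_Y\|_+\le Ck^2L^{5/2}(E_0/E_1)^k\|c\|_+,
\]
with $C$ independent of $L$. For large $L$ the factor is less than $1/2$. Then $U:c\mapsto(\chi(H)S_0c)|_Y$ is invertible on $\ell^2_+(Y)$, and we take $S=\chi(H)S_0U^{-1}$.
\end{proof}

\subsection{Adding finitely many points}
\begin{prop}\label{pr:lower}
Let $\L$ be separated, $D^+_{E_0}(\L)<0$, $a\in\L$ and $\beta>E_0$. Then there is $c_0>0$ such that $e_k^+(a,\L\setminus\{a\})\ge c_0\beta^{-k}$ for all $k\ge1$.
\end{prop}

\begin{proof}
Fix $E_0<E_1<E_2<\beta$, and let $\mathcal P=PW_{E_2}\cap L^2_+$. By Lemma \ref{lem:move} and \eqref{eq:bern}, it suffices to find a set $\Gamma\prec_a\L\setminus\{a\}$ and $h\in\mathcal P$ such that $h|_\Gamma=0$ and $h(a)\ne0$.

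\emph{Step 1: some $g\in\mathcal P$ has $g(a)\ne0$.}
Let $v=G(\cdot,a)$. Since $D^+_{E_0}(\L)<0$, the numbers $N_{E_0}(I)$ are unbounded. So Lemma \ref{lem:W} gives a non-zero continuous function $\ell$ with compact support and $\|H\ell\|\le E_0\|\ell\|$. We have $|\ell|\le Cv$, and therefore $|G^k\ell|\le CG^kv$.

If the spectral measure of $v$ were carried by $[E_1,\infty)$, then $\|G^k\ell\|=O(E_1^{-k})$. The spectral measure of $\ell$ would then be carried by $[E_1,\infty)$ too, which is impossible. Hence, for an $(E_1,E_2)$-cutoff $\chi$, the function $g=\chi(H)v\in\mathcal P$ satisfies $g(a)=(H\chi(H)v,v)>0$.

\emph{Step 2: zeros at the distant Fekete points.}
Take $\delta>0$ with $D^+_{E_0}(\L)<-3\delta$, and let $Y,S$ be as in Lemma \ref{lem:fekete}. For $R\ge d$, where $d$ is the separation constant of $\L$, put
\[
Y_0=Y\setminus[a-R,a+R],\qquad h_0=g-S(\mathbf 1_{Y_0}\,g|_Y).
\]
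Then $h_0\in\mathcal P$ vanishes on $Y_0$. As $g|_Y\in\ell^2_+(Y)$, the subtracted term tends to zero in $\mathcal P$ when $R\to\infty$. We fix $R$ so that $h_0(a)\ne0$.

\emph{Step 3: extra zeros near $a$.}
For $J=(a,a+r]$ and $J=[a-r,a)$ we have $\#(Y_0\cap J)-\#(\L\cap J)\to+\infty$ as $r\to\infty$. Choose $m\ge1$ so that these differences are at least $-m$ for all $r$. Then choose $L'$ so that they are at least $2m+1$ for $r\ge L'$. Take a set $Y_1\subset Y_0\cap(a+L',\infty)$ of $2m+1$ points, and put
\[
V=\{Sc:\ \operatorname{supp}c\subset Y_1,\ (Sc)(a)=0\}.
\]
Then $\dim V\ge2m$. By Lemma \ref{lem:uc}, we can choose, one at a time, $m$ points in $(a-d,a)$ and $m$ points in $(a,a+d)$ at which the evaluations are linearly independent on $V$. Let $F$ be the set of these points, and let $h_1\in V$ agree with $h_0$ on $F$.

The function $h=h_0-h_1$ vanishes on $\Gamma=(Y_0\setminus Y_1)\cup F$, and $h(a)=h_0(a)\ne0$. Since $a$ is the only point of $\L$ in $(a-d,a+d)$, the choice of $m$ and $L'$ gives $\Gamma\prec_a\L\setminus\{a\}$.
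\end{proof}

\section{Proof of Theorem \ref{th:int}}\label{s:int}
For a sequence $c$ on $\L$, put $Tc=\sum_{\l\in\L}c_\l G(\cdot,\l)$. The operator $T:\ell^2(\L)\to L^2$ is adjoint to $\f\mapsto(G\f)|_\L$, and $G$ is an automorphism of $PW_E$. So $\L$ is interpolating if and only if $PT$ is bounded below, where $P$ is the projection onto $PW_E$.

\subsection{Sufficiency}
Let $D^+_E(\L)<0$, and choose $E_0<\beta<b<E$ with $D^+_{E_0}(\L)<0$. Suppose that $\L$ is not interpolating. Then there are $c^{(n)}$ with $\|c^{(n)}\|=1$ and $\|PTc^{(n)}\|\le E^{-n}$. Hence $\|G^kTc^{(n)}\|\le CE^{-k}$ for $0\le k\le n$. We localize as in Lemma \ref{lem:loc}, now with
\[
m_n(t)=\sum_{\l\in[t,t+1]}|c_\l^{(n)}|^2,\qquad
\Phi_n(t)=\sum_{\l}\frac{|c^{(n)}_\l|^2}{\jb{\l-t}^2}+\sum_{k=0}^nb^{2k}\int\frac{|G^kTc^{(n)}(x)|^2}{\jb{x-t}^2}\,dx.
\]
Again $\int m_n=1$ and $\int\Phi_n\le C$. After shifting and renormalizing, we obtain shifts $(H_n,\L_n)$ of $(H,\L)$ and sequences $c^{(n)}$ on $\L_n$ such that
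\[
\sum_{\l\in[0,1]}|c^{(n)}_\l|^2=1,\qquad\|c^{(n)}\|_-\le C,\qquad\|G_n^kT_nc^{(n)}\|_-\le Cb^{-k}\quad(k\le n).
\]
Pass to a subsequence along which the pairs converge weakly to $(\tilde H,\tilde\L)$ and the coefficients converge to a sequence $c\in\ell^2_-(\tilde\L)$. Then $c\ne0$. By Lemma \ref{lem:weak} and \eqref{eq:decay}, $G_n^kT_nc^{(n)}\to\tilde G^k\tilde Tc$ pointwise. By Fatou's lemma,
\[
\|\tilde G^k\tilde Tc\|_-\le Cb^{-k},\qquad k\ge0.
\]
Lemma \ref{lem:weak} also shows that the limit pair has $D^+_{E_0}(\tilde\L)<0$.

Fix $a\in\tilde\L$. If $h=\tilde G^{k+1}\f$ vanishes on $\tilde\L\setminus\{a\}$ and $\|\f\|_+\le1$, then
\[
|c_ah(a)|=\Big|\sum_\l c_\l h(\l)\Big|=\Big|\int\f\,\tilde G^k\tilde Tc\Big|\le Cb^{-k}.
\]
Proposition \ref{pr:lower}, applied to the limit pair, gives $c_0|c_a|\beta^{-k-1}\le Cb^{-k}$ for all $k$. Thus $c_a=0$ for every $a$, a contradiction.

\subsection{Necessity}
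Let $\L$ be interpolating, so that $\|c\|\le A\|PTc\|$ for some $A$. Since $G\ge1/E$ on $PW_E$,
\begin{equation}\label{eq:intlow}
\|c\|\le AE^k\|G^kTc\|,\qquad k\ge0.
\end{equation}
Fix $E_1>E$. Suppose that the interior of an interval $I$ contains more than $N_{E_1}(I)+2(k+1)$ points of $\L$. Let $G_I$ be the Dirichlet Green operator on $I$. For $c$ supported on these points, put $g=\sum c_\l G_I(\cdot,\l)$.

We can choose $c\ne0$ with two properties. First, $g$ is orthogonal to the Dirichlet eigenfunctions with eigenvalues at most $E_1$. Second, $p(G_I^jg)'$ vanishes at both endpoints for $0\le j\le k$. By the second property, $G_I^jg$ extended by zero equals $G^jTc$ for $0\le j\le k$. By the first,
\[
\|G^kTc\|\le E_1^{-k}\|Tc\|\le CE_1^{-k}\|c\|.
\]
This contradicts \eqref{eq:intlow} once $AC(E/E_1)^k<1$. For such $k$ we therefore have $\#(\L\cap I)\le N_{E_1}(I)+2k+4$ for all $I$. So $D^+_{E_1}(\L)\le0$, and we let $E_1\to E$. \qed

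\section{Proof of Theorem \ref{th:shift}}\label{s:shift}

\subsection{Sufficiency}
If $D^-(\L)>n^+(E)$, then all the pairs $(H,\L+t)$ satisfy \eqref{eq:dense} with the same $\delta$ and $R$. It remains to apply Proposition \ref{pr:suff}.

\subsection{Necessity}
\subsubsection{Weak limits of sampling pairs}
\begin{lem}\label{lem:limit}
Suppose that $(H_n,\L_n)\to(H,\L)$ weakly, and that $\L_n$ is sampling for $PW_{E_1}(H_n)$ with a constant $A$ independent of $n$. If $\beta<E_1$ and $f\in\B_\beta(H)$ vanishes on $\L$, then $f=0$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:master}, with $E_1$ in place of $E$, holds for each $(H_n,\L_n)$. For compactly supported $\f$ it passes to the limit, by Lemma \ref{lem:weak} and \eqref{eq:decay}. By density, it holds for $(H,\L)$ and all $\f\in L^2$.

Let $\eta=\jb{\e x}$ and $\f=\eta^{-1}H^kf$. Then
\[
G^k\f(x)-\frac{f(x)}{\eta(x)}=\int G^k(x,y)\Big(1-\frac{\eta(y)}{\eta(x)}\Big)\f(y)\,dy,
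\qquad\Big|1-\frac{\eta(y)}{\eta(x)}\Big|\le\e|x-y|.
\]
By \eqref{eq:decay} and Schur's test, this difference has norm at most $C_k\e\|\f\|$ both in $L^2$ and in $\ell^2(\L)$. As $f|_\L=0$, \eqref{eq:master} gives
\[
\|f/\eta\|\le(CE_1^{-k}+C_k\e)\|\f\|.
\]
On the other hand, for $\beta<\beta_1<E_1$, Lemma \ref{lem:calc} gives $\|\f\|\le(\beta_1^k+C_k\e)\|f/\eta\|$. Choose $k$ large and then $\e$ small, so that the product of the two factors is less than $1$. Then $f=0$.
\end{proof}

\subsubsection{Dilating the set}
Let $\L$ be shift-invariant sampling for $PW_E$. Since $E\notin\sigma(H)$, we have $PW_E=PW_{E_1}$ for some $E_1>E$. We claim that $(1+\e)\L$ is shift-invariant sampling for $PW_E$ for some $\e>0$.

Suppose not, and let $\e_n=1/n$. There are $s_n\in\R$ such that $(1+\e_n)\L+s_n$ is not sampling with constant $n$. Fix $\beta\in(E,E_1)$. By Lemma \ref{lem:loc}, along a subsequence
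\[
\big(H^{t_n},\,(1+\e_n)\L+s_n-t_n\big)\to(\tilde H,\tilde\L),
\]
and some non-zero $f\in\B_\beta(\tilde H)$ vanishes on $\tilde\L$. Dividing the sets by $1+\e_n$ does not change their limit. So $(\tilde H,\tilde\L)$ is also the weak limit of the pairs
\[
\Big(H^{t_n},\ \L+\frac{s_n-t_n}{1+\e_n}\Big).
\]
Each of these is a shift of a pair $(H,\L+t)$. Hence they are sampling at the energy $E_1$ with a common constant. This contradicts Lemma \ref{lem:limit} and proves the claim.

\subsubsection{The strict inequality}
Apply \eqref{eq:landau} to all shifts of $(1+\e)\L$. For every $E_0<E$ there is $k$ such that, for all $R$,
\[
\inf_{|I|=R}\#((1+\e)\L\cap I)\ge\sup_{|I|=R}N_{E_0}(I)-2k.
\]
Letting $R\to\infty$ and then $E_0\to E$, we obtain $D^-(\L)\ge(1+\e)n^+(E)$.

It remains to check that $D^-(\L)>0$. Since $E>\inf\sigma(H)$, there is a non-zero $f\in PW_E$. If $\L$ had arbitrarily long gaps, then $\|f|_{\L+t}\|$ would be arbitrarily small for suitable $t$, by the local estimate preceding \eqref{eq:restr}. This is impossible, so the gaps are bounded and $D^-(\L)>0$. The two inequalities together give $D^-(\L)>n^+(E)$. \qed

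\end{document}
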